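# Retracting graphs to cycles: below √n, with a nearly matching conditional lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haney, Liaee, Maggs, Panigrahi, Rajaraman and Sundaram gave an $O(\sqrt n)$-approximation for minimum-stretch retraction of an $n$-vertex graph to a cycle. We give a deterministic polynomial-time algorithm with ratio $O(\sqrt n\,(\log\log n/\log n)^{3/2})$. Under a Ring-LWE hardness assumption, this is optimal up to a factor $(\log n)^{\varepsilon}$ for every $\varepsilon>0$. We also prove that approximation within $n^{\delta}$ is NP-hard for some $\delta>0$.

## 1. Introduction

Let $G=(V,E)$ be a graph on $n$ vertices, and let $H$ be a cycle of length $k$ in $G$. The vertices of $H$ are the *anchors*, and we identify them in cyclic order with $\mathbb Z_k$. A *retraction* is a map $f:V\to\mathbb Z_k$ that fixes every anchor. Its *stretch* is $\max_{uv\in E}d_H(f(u),f(v))$. Write OPT for the minimum stretch.

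Every retraction has stretch between $1$ and $k/2$. We assume that $G$ is connected, since any other component can be mapped to a single anchor. Logarithms are to base 2. A vector is *ternary* if its entries lie in $\{-1,0,1\}$.

### Previous results

Haney et al. [6] obtained the ratio $\min\{k/2,O(\sqrt n)\}$ for general graphs and solved the planar case exactly. They showed that the distance lower bound and the natural LP and SDP relaxations all have gap $\Omega(\sqrt n)$. They also observed that a theorem of Feder and Hell [3] makes every ratio below 2 NP-hard. (Their $(\log n)^{1/4-\varepsilon}$ hardness result concerns arbitrary host metrics, not cycles.)

Their first open problem asks for better upper or lower bounds for general graphs. I know of no subsequent improvement. In related work, Krokhin and Opršal [8] used winding numbers to show that it is NP-hard to 3-colour graphs homomorphic to any fixed odd cycle.

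### New results

**Theorem 1.** There is a deterministic polynomial-time algorithm for minimum-stretch retraction to a cycle with approximation ratio
$$\min\left\{\frac k2,\;O\!\left(\sqrt n\,\Big(\frac{\log\log n}{\log n}\Big)^{3/2}\right)\right\}.$$

The next theorem gives evidence that $3/2$ is the right exponent. Fix a constant $c$. An instance of *gap Ring-LWE* consists of a power of two $N$, a modulus $q$, and elements $a,b$ of $R=\mathbb Z[X]/(X^N+1)$ with coefficients in $[0,q)$. The task is to distinguish the following cases.

* YES: $b\equiv as+e\pmod q$ for some $s,e\in R$ whose coefficients have absolute value at most $(\log q)^c$.
* NO: there are no such $s,e$, even with the bound $q^{1/3}$.

*Gap LWE* is the same problem with an $N\times N$ matrix $a$ and vectors $b,s,e$.

A uniformly random $b$ gives a NO instance with probability at least $1-((2q^{1/3}+1)^2/q)^N$. Thus solving gap Ring-LWE distinguishes Ring-LWE samples [10] with short secret and error from uniform ones. In time $q^{O(1)}$, block lattice reduction reaches dimension about $\log^2q/\log\log q$. I know of no classical algorithm that reaches dimension $(\log q)^{2+\Omega(1)}$ in that time.

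**Theorem 2.** Fix $0<\varepsilon\le1$. Suppose that retraction to a cycle has a polynomial-time $O(\sqrt n/(\log n)^{3/2+\varepsilon})$-approximation. Then gap Ring-LWE can be solved in time $q^{O(1)}$ for all $N\le(\log q)^{2+\varepsilon/2}$. With $5/2$ in place of $3/2$, the same conclusion holds for gap LWE.

We also obtain results under more classical assumptions. Let $\mathrm{CVP}_\infty$ be the problem of computing the $\ell_\infty$ distance from a given vector to a given lattice.

**Theorem 3.**

(a) There is $\delta>0$ such that, unless P = NP, no polynomial-time algorithm distinguishes $\mathrm{OPT}=1$ from $\mathrm{OPT}\ge k/3$ on instances with $k/3>n^\delta$. In particular, there is no polynomial-time $n^\delta$-approximation.

(b) For any fixed $\varepsilon>0$, a polynomial-time $n^{1/2-\varepsilon}$-approximation would give a polynomial-time algorithm that approximates $\mathrm{CVP}_\infty$ within a polynomial in the input length.

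(c) For some $\gamma=O(n^{1/4}\log^{3/2}n)$, the promise problem with YES instances $\mathrm{OPT}\le s$ and NO instances $\mathrm{OPT}>\gamma s$ is in coNP.

Part (c) explains why Theorem 2 uses a lattice assumption. A many-one NP-hardness reduction with gap near $\sqrt n$ would imply NP = coNP.

### Method

We first show that, to obtain the ratio $O(\sqrt{n/t}\,\log t)$, it suffices to find a moderately short integer solution to a sparse system of $O(t)$ linear equations (Section 2). Sparsity bounds the determinant of the solution lattice. This lets lattice reduction handle $t\approx\log^3n/\log\log n$ in time polynomial in $n$ (Section 3). The lower bounds reverse the construction and encode linear equations by triangulated discs (Section 5).

## 2. From a graph to a small linear system

Fix an integer $t$ with $2\le t\le n$, and put
$$K=\lceil\sqrt{n/t}\,\rceil,\qquad \tau=\lceil\log t\rceil,\qquad h=50000K\tau .$$
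Call an integer $s$ *admissible* if $1\le s\le k/h$ and
$$d_H(a,b)\le s\,d_G(a,b)\quad\text{for all anchors }a,b.\tag{1}$$
Condition (1) holds whenever $s\ge\mathrm{OPT}$.

**Proposition 4.** Given an admissible $s$, one can construct in polynomial time an integer system $Ay=b$ with $O(t)$ variables and $O(t)$ equations. Every row of $A$ has $\ell_1$ norm at most 3, except for one row of norm $O(\log t)$. Moreover:

(a) If $\mathrm{OPT}\le s$, the system has a ternary solution.

(b) From any integer solution with $\|y\|_\infty\le K/2$, one can compute in polynomial time a retraction of stretch at most $(6h+1)s$.

The rest of this section proves the proposition.

### 2.1 Cocycles

Give the edges of $H$ length 1 and all other edges length $s$. For a walk $W$, write $\operatorname{len}(W)$ for its length and $|W|$ for its number of edges. Put $\rho=\lceil k/h\rceil$, so that
$$s\le k/h\le\rho\le2k/h.$$
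Let $\Gamma$ be the graph on $V$ that joins distinct vertices at weighted distance at most $\rho$. It contains $G$. Let $d$ be the unweighted distance in $\Gamma$, and let $B(v,r)=\{u:d(u,v)\le r\}$.

A *cocycle* on a graph is an integer-valued function $\omega$ on ordered pairs of equal or adjacent vertices such that
$$\omega(u,v)+\omega(v,w)=\omega(u,w)$$
whenever $u,v,w$ are pairwise equal or adjacent. In particular, $\omega(u,u)=0$ and $\omega(u,v)=-\omega(v,u)$. Write $\omega(W)$ for the sum of $\omega$ along a walk $W$. If $W$ goes from $u$ to $v$ inside a clique, then $\omega(W)=\omega(u,v)$.

**Lemma 5.** Given a cocycle $\omega$ on $\Gamma$ with values in $\{-1,0,1\}$ and $\omega(H)=1$, one can compute in polynomial time a retraction of stretch at most $S=(6h+1)s$.

*Proof.* Let $C$ be a closed walk in $G$. If $\operatorname{len}(C)\le\rho$, then $C$ lies in a clique of $\Gamma$, so $\omega(C)=0$.

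Otherwise, split $C$ greedily into subwalks of length at most $\rho$. Any two successive subwalks have total length greater than $\rho$. There are therefore at most $2\operatorname{len}(C)/\rho+1\le3\operatorname{len}(C)/\rho$ of them. Each lies in a clique and contributes at most 1 in absolute value. In both cases,
$$k|\omega(C)|\le3h\operatorname{len}(C).\tag{2}$$

For an anchor $i\in\{0,\dots,k-1\}$, set $p(i)=i-k\sum_{j<i}\omega(j,j+1)$. For a walk $W$ in $G$ from an anchor $a$ to an anchor $b$, put
$$\xi(W)=k\omega(W)+p(b)-p(a).$$
This quantity is additive under concatenation. It equals 1 on each forward edge of $H$; for the edge from $k-1$ to $0$, this uses $\omega(H)=1$.

Let $Q$ be a shortest arc of $H$ from $b$ to $a$. By (1), $|Q|\le s|W|$. By (2),
$$\xi(W)=k\omega(WQ)-\xi(Q)\le3h(s|W|+|Q|)+|Q|\le S|W|.\tag{3}$$

Give each directed edge $(u,v)$ of $G$ the cost $S-k\omega(u,v)$. By (2), there is no negative cycle. We can therefore compute
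$$\bar p(v)=\min\{p(a)+S|W|-k\omega(W):\ W\text{ is a walk from an anchor }a\text{ to }v\}.$$
By (3), $\bar p=p$ on the anchors. For every edge $uv$, the triangle inequality in both directions gives $|\bar p(v)-\bar p(u)+k\omega(u,v)|\le S$. Hence $\bar p\bmod k$ is the required retraction. ∎

### 2.2 Discarding the thin part of the graph

Let $J=\lceil k/(K\rho)\rceil\le50000\tau$. Define anchors $z_j=jK\rho$ for $0\le j<J$. Also put $z_J=k$, which represents the anchor $0$. The arc of $H$ from $z_j$ to $z_{j+1}$ has $d$-diameter at most $K$.

The local search in the next proof is a discrete form of Papasoglu's minimal-separator argument [12].

**Lemma 6.** One can compute in polynomial time a set $U\subseteq V$ containing all anchors, and subsets $\partial,X\subseteq U$, with the following properties.

1. Every vertex of $U$ that has a $\Gamma$-neighbour outside $U$ lies in $\partial$.
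2. For every $v\in\partial$, we have $|\partial\cap B(v,2K)|\le K$.
3. The set $X$ contains every $z_j$ and has at most $t+J$ elements. Every vertex of $U$ is within $d$-distance $14K$ of $X$.

*Proof.* Call $v$ *heavy* if $|B(v,3K)|\ge K^2$, and *light* otherwise. We maintain a set $Y$ such that every component of $\Gamma-Y$ has $d$-diameter at most $6K$. Initially $Y=V$.

Suppose some light vertex $v$ has $|Y\cap B(v,2K)|>K$. One of the $K$ spheres $\Sigma_i=\{u:d(u,v)=i\}$, for $2K<i\le3K$, has fewer than $K$ vertices. For such an $i$, replace $Y$ by
$$(Y\setminus B(v,i))\cup\Sigma_i .$$
This decreases $|Y|$. Each new component lies either inside $B(v,i-1)$ or outside $B(v,i)$. In the second case it is contained in an old component. So the invariant is preserved. After at most $n$ steps,
$$|Y\cap B(v,2K)|\le K\quad\text{for every light }v.$$

Let $Z$ consist of the heavy vertices and the anchors. Let $U_0$ be the union of $Z$ and all components of $\Gamma-Y$ that meet $Z$ or are adjacent to $Z$. Let $\partial$ be the set of vertices outside $U_0$ that have a $\Gamma$-neighbour in $U_0$. Put $U=U_0\cup\partial$. Property 1 is immediate.

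A vertex of $\partial$ is light, because it is not in $Z$. It also lies in $Y$, since otherwise its component of $\Gamma-Y$ would have been included in $U_0$. This proves property 2.

Choose a maximal set of heavy vertices with pairwise distances greater than $6K$. Their balls of radius $3K$ are disjoint, so there are at most $n/K^2\le t$ of them. Let $X$ consist of these vertices and the $z_j$. Every vertex of $Z$ is within distance $6K$ of $X$, and every vertex of $U$ is within distance $6K+2\le8K$ of $Z$. This proves property 3. ∎

Let $\Gamma^*$ be the graph on $U$ that joins distinct $u,v$ when $d(u,v)\le2K$. The next lemma shows that the vertices outside $U$ can be ignored.

**Lemma 7.** Given a cocycle $\eta$ on $\Gamma^*$ with $|\eta|\le K/2$ and $\eta(H)=1$, one can compute in polynomial time a cocycle $\omega$ on $\Gamma$ with $|\omega|\le1$ and $\omega(H)=1$.

*Proof.* For an edge $uv$ of $\Gamma[U]$, let $\chi(u,v)=0$ if both ends lie in $\partial$, and let $\chi(u,v)=1$ otherwise. We claim that every simple cycle $C$ of $\Gamma[U]$ satisfies
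$$|\eta(C)|\le\chi(C).\tag{4}$$

If $|C|\le2K$, then $C$ lies in a clique of $\Gamma^*$, so $\eta(C)=0$.

Suppose $|C|>2K$. Split $C$ into $\lceil|C|/(2K)\rceil\le|C|/K$ paths with at most $2K$ edges each. Each path lies in a clique of $\Gamma^*$, so $|\eta(C)|\le|C|/2$. By property 2, any $2K$ consecutive vertices of $C$ include at most $K$ vertices of $\partial$. Averaging over these windows shows that at least half of the vertices of $C$ lie outside $\partial$. Hence $\chi(C)\ge|C|/2$, which proves (4).

By (4), the costs $\chi-\eta$ on the directed edges of $\Gamma[U]$ have no negative cycle. A shortest-path computation gives $\psi:U\to\mathbb Z$ with
$$\psi(v)\le\psi(u)+\chi(u,v)-\eta(u,v)$$
on every directed edge. Then $\omega(u,v)=\eta(u,v)+\psi(v)-\psi(u)$ is a cocycle on $\Gamma[U]$ with $|\omega|\le\chi$ and $\omega(H)=1$.

Extend $\omega$ by zero to all pairs that involve a vertex outside $U$. Consider a triangle of $\Gamma$ with a vertex outside $U$. Those of its vertices that lie in $U$ belong to $\partial$, so $\omega$ vanishes on all three edges. The extension is therefore a cocycle on $\Gamma$. ∎

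### 2.3 A partition with few three-coloured triangles

Suppose the vertices of a graph are partitioned into *cells*. Two distinct cells are *adjacent* if an edge joins them. Three distinct cells form a *rainbow triple* if some triangle has one vertex in each.

The next lemma is a weighted form of ball growing [1].

**Lemma 8.** Any graph on $m$ vertices can be partitioned in polynomial time into cells of radius at most $2\log m$, with at most $2m$ adjacent pairs and rainbow triples in total.

*Proof.* We remove cells one at a time. Give each remaining vertex $v$ the weight $\mu(v)=2^{a(v)}$, where $a(v)$ is the number of removed cells that contain a neighbour of $v$. The total weight is initially $m$.

Choose a remaining vertex, and let $B_i$ be its ball of radius $i$ in the remaining graph. Take the least $i$ with $\mu(B_{i+1})\le\frac32\mu(B_i)$, and remove $B_i$ as a cell. This doubles the weights in $B_{i+1}\setminus B_i$ and changes no other remaining weight. The total remaining weight therefore falls by at least $\mu(B_i)/2$.

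Consequently, the total weight never exceeds $m$. Thus $(3/2)^i\le m$, and so $i\le2\log m$. It also follows that the weights of all vertices at their times of removal sum to at most $2m$.

For each adjacent pair or rainbow triple, take a witnessing edge or triangle and charge its last-removed vertex $v$. That vertex receives at most $a(v)+\binom{a(v)}2\le2^{a(v)}$ charges. ∎

### 2.4 Proof of Proposition 4

Let $F$ be the graph on $X$ that joins distinct vertices at $d$-distance at most $30K$. Partition $F$ by Lemma 8. Here $m=|X|\le50001t$, so $\log m\le17\tau$.

For each $u\in U$, choose $c(u)\in X$ within distance $14K$ of $u$, taking $c(u)=u$ for $u\in X$. Let $P(u)$ be the cell containing $c(u)$. The map $c$ sends adjacent vertices of $\Gamma^*$ to equal or adjacent vertices of $F$.

Introduce one variable $y_{PQ}=-y_{QP}$ for each adjacent pair of cells, and put $y_{PP}=0$. The system is
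$$y_{PQ}+y_{QR}+y_{RP}=0\quad\text{for every rainbow triple }\{P,Q,R\},\tag{5}$$
$$\sum_{j=0}^{J-1}y_{P(z_j)P(z_{j+1})}=1.\tag{6}$$
It has the stated size and row norms.

**Proof of (b).** Set $\eta(u,v)=y_{P(u)P(v)}$. This is a cocycle on $\Gamma^*$: the defining identity follows from (5) when the three cells are distinct, and from antisymmetry otherwise. Each arc of $H$ from $z_j$ to $z_{j+1}$ lies in a clique of $\Gamma^*$, so (6) says that $\eta(H)=1$. Now apply Lemma 7 and then Lemma 5.

**Proof of (a).** Let $f$ be a retraction of stretch at most $s$. Then $d_H(f(u),f(v))\le\rho\,d(u,v)$ for all $u,v$. Let $\phi_P\in\{0,\dots,k-1\}$ be the value of $f$ at the centre of the cell $P$. For $x\in P$,
$$d_H(f(x),\phi_P)\le60K\rho\log m\le\frac{120\cdot17}{50000}\,k<\frac k{20}.$$
The images of adjacent vertices of $F$ are at distance at most $30K\rho<k/20$. Hence, for equal or adjacent cells $P,Q$, there is a unique integer $y_{PQ}$ with
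$$|\phi_Q-\phi_P+ky_{PQ}|<3k/20 .$$
These integers are antisymmetric and lie in $\{-1,0,1\}$. Summing around a rainbow triple gives $k|y_{PQ}+y_{QR}+y_{RP}|<9k/20$, which proves (5).

Since $f$ fixes the anchors, for each $0\le j\le J$ there is a unique integer $e_j$ with
$$|\phi_{P(z_j)}+ke_j-z_j|<k/20 .$$
We have $e_J=e_0+1$. Because $z_{j+1}-z_j\le K\rho<k/20$, we also have $y_{P(z_j)P(z_{j+1})}=e_{j+1}-e_j$. Summing over $j$ proves (6). ∎

## 3. Short solutions of systems with small determinant

In dimension $t$, the general guarantee for lattice reduction with block size $\beta$ is a factor $2^{O(t\log\beta/\beta)}$. For our systems, the exponent can essentially be replaced by its square root. A similar effect underlies the algorithm for low-density subset sum [9]. We use a version of Schnorr's semi-block reduction [14], followed by Babai's nearest-plane rounding [2].

**Proposition 9.** Let $Ay=b$ be an integer system in $m$ variables, with rows $A_i$, and let $D=2\prod_i\max\{1,\|A_i\|_2\}$. Let $\beta\ge2$ be an integer. There is a deterministic algorithm, with running time $2^{O(\beta)}$ times a polynomial in the input length, that has the following guarantee. If the system has a ternary solution, it returns an integer solution $y$ with
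$$\|y\|_\infty\le2^{\,O\left(\sqrt{(\log D)(\log\beta)/\beta}\;+\;\log m\;+\;\log^2\beta\right)}.$$

We use four standard facts.

* Hermite normal forms can be computed in polynomial time [7].
* A shortest nonzero vector of a rank-$r$ lattice can be computed deterministically in time $2^{O(r)}$ times a polynomial in the input length [11]. Consequently, so can a Hermite–Korkine–Zolotarev (HKZ) basis.
* A rank-$r$ lattice $\Lambda$ contains a nonzero vector of length at most $\sqrt r\,(\det\Lambda)^{1/r}$ (Minkowski).
* For a rational subspace $W\subseteq\mathbb R^m$, the lattices $\mathbb Z^m\cap W$ and $\mathbb Z^m\cap W^\perp$ have the same determinant.

*Proof.* Let $\Lambda=\{y\in\mathbb Z^m:Ay=0\}$. By adding fewer than $\beta$ unused variables, we may assume that the rank $r$ of $\Lambda$ is a multiple of $\beta$. Compute an integer solution $y^0$ using the Hermite normal form. Stop if there is none, and return $y^0$ if $r=0$.

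For a basis $b_1,\dots,b_r$ of $\Lambda$, let $b_i^*$ be the Gram–Schmidt vectors. Put $g_i=\|b_i^*\|_2$ and $d_i=g_1\cdots g_i$, with $d_0=1$. Each $d_i^2$ is a positive integer.

**The initial basis.** Start with a basis in echelon form. Each prefix of this basis generates the integer kernel of a matrix $A'$ consisting of an initial segment of the columns of $A$. By the fourth fact, the determinant of that kernel is at most the determinant of the lattice generated by a maximal independent set of rows of $A'$. Hadamard's inequality now gives $d_i\le D$ for all $i$.

**HKZ-reduced intervals.** An interval $I$ of indices is *HKZ-reduced* if the following holds for each $i\in I$. The vector $b_i^*$ is a shortest nonzero vector of the lattice generated by the projections of $b_i,\dots,b_{\max I}$ orthogonally to $b_1,\dots,b_{i-1}$. This can be achieved by a unimodular change of the vectors indexed by $I$. Such a change affects $d_i$ only for $i\in I\setminus\{\max I\}$.

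Suppose $I$ is HKZ-reduced and $|I|\le2\beta$. Minkowski's bound gives
$$g_i\le\sqrt{2\beta}\,(g_i\cdots g_j)^{1/(j-i+1)}\qquad(i\le j\text{ in }I).\tag{7}$$
Fix $j\in I$. Let $a_u$ be the mean of $\log g_{j-u+1},\dots,\log g_j$, and put $\theta=\frac12\log(2\beta)$. By (7),
$$(u-1)(a_u-a_{u-1})=\log g_{j-u+1}-a_u\le\theta .\tag{8}$$
Divide by $u-1$, sum over $u$, and apply (7) once more. This gives
$$g_i\le\kappa g_j\qquad(i\le j\text{ in }I)\tag{9}$$
for a number $\kappa=2^{O(\log^2\beta)}\ge1$.

Split the indices $1,\dots,r$ into consecutive blocks $I_1,I_2,\dots$ of size $\beta$. Let $\delta_j$ be the geometric mean of the $g_i$ with $i\in I_j$. If $I_j\cup I_{j+1}$ is HKZ-reduced, then (8), applied at its last index, gives $a_{2\beta}-a_\beta\le\theta$. Equivalently,
$$\delta_j\le2\beta\,\delta_{j+1}.\tag{10}$$

**The reduction.** Repeat the following steps.

1. HKZ-reduce every block. Then size-reduce the basis, so that all off-diagonal Gram–Schmidt coefficients have absolute value at most $1/2$.
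2. If $\delta_j>8\beta\delta_{j+1}$ for some $j$, HKZ-reduce $I_j\cup I_{j+1}$ and return to step 1.
3. If $g_{j\beta}>2g_{j\beta+1}$ for some $j$, swap $b_{j\beta}$ and $b_{j\beta+1}$ and return to step 1. Otherwise stop.

Step 1 changes none of the numbers $d_{j\beta}$. Step 2 preserves $\delta_j\delta_{j+1}$, so by (10) it at least halves $\delta_j$. In step 3, the new value of $g_{j\beta}^2$ is at most $g_{j\beta+1}^2+g_{j\beta}^2/4<g_{j\beta}^2/2$.

Thus each execution of step 2 or step 3 at least halves one of the integers $d_{j\beta}^2$ and leaves the others unchanged. There are $O(r\log D)$ iterations, and throughout the procedure
$$1\le d_{j\beta}\le D.\tag{11}$$
After step 1, (7) and (11) give $g_i\le\sqrt{2\beta}\,D$ for all $i$. The size-reduced basis therefore always has polynomial bit length. This proves the running-time bound.

At termination, $\delta_j\le8\beta\delta_{j+1}$ for all $j$. Put $\kappa'=2\kappa^2$. By (9) and the test in step 3,
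$$g_i\le\kappa'g_{i'}\quad\text{whenever }i\le i'\text{ lie in the same block or in consecutive blocks}.\tag{12}$$

**Rounding.** Subtract integer multiples of $b_r,\dots,b_1$ from $y^0$, in that order, to obtain a solution $y$ whose component along each $b_i^*$ has length at most $g_i/2$. Return $y$.

Let $y^*$ be a ternary solution, so that $\|y^*\|_2\le\sqrt m$. Let $l$ be the largest index with $g_l\le2\sqrt m$, or $l=0$ if there is none.

We claim that $y-y^*$ lies in the span of $b_1,\dots,b_l$. Otherwise, its last nonzero coefficient in the basis has some index $i>l$. Its component along $b_i^*$ then has length at least $g_i$. But that length is at most $g_i/2+\sqrt m<g_i$, a contradiction.

It follows that $y$ and $y^*$ have the same component orthogonal to $b_1,\dots,b_l$. Hence
$$\|y\|_2^2\le m+\tfrac14\sum_{i\le l}g_i^2 .\tag{13}$$

**Bounding $g_i$ for $i\le l$.** Let $i\in I_u$ and $l\in I_v$, and put $M=2\kappa'\sqrt m\ge1$. If $v\le u+1$, then (12) gives $g_i\le M$.

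Otherwise, (12) gives $g_i\le\kappa'\delta_{u+1}$ and $\delta_{v-1}\le M$. Suppose that $\delta_{u+1}\ge M(8\beta)^w$ for an integer $w\ge1$. Then $\delta_{u+1+j}\ge M(8\beta)^{w-j}$ for every $j\ge0$ for which this block exists. Since $\delta_{v-1}\le M$, we must have $v-1\ge u+1+w$. By (11),
$$D\ge\frac{d_{(u+w)\beta}}{d_{u\beta}}=\prod_{j=0}^{w-1}\delta_{u+1+j}^{\,\beta}\ge(8\beta)^{\beta w^2/2}.$$
Therefore $w\le\sqrt{2\log D/(\beta\log(8\beta))}$. In all cases,
$$\log g_i\le\log(8\beta\kappa'M)+\sqrt{2(\log D)\log(8\beta)/\beta}.$$
Substituting this into (13) completes the proof. ∎

## 4. Proof of Theorem 1

We may assume that $n$ exceeds a suitable constant. Set
$$\beta=\lceil\log n\rceil,\qquad t=\left\lfloor\varepsilon_0\frac{\log^3n}{\log\log n}\right\rfloor,$$
where $\varepsilon_0>0$ is a small absolute constant.

The systems of Proposition 4 have $O(t)$ variables and $\log D=O(t)$. On them, the algorithm of Proposition 9 runs in time $n^{O(1)}$. If a ternary solution exists, it returns a solution with
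$$\|y\|_\infty\le2^{\,O(\sqrt{\varepsilon_0}\,\log n+(\log\log n)^2)}\le n^{1/3}\le K/2,$$
provided that $\varepsilon_0$ is small enough.

Run this procedure for every admissible $s$. Whenever it returns a solution with $\|y\|_\infty\le K/2$, convert that solution into a retraction by Proposition 4(b). Add one arbitrary retraction to the list, and output the best retraction on the list.

If $\mathrm{OPT}>k/h$, the arbitrary retraction has stretch at most $k/2<(h/2)\,\mathrm{OPT}$. Otherwise $s=\mathrm{OPT}$ is admissible, and we obtain stretch at most $(6h+1)\,\mathrm{OPT}$. Finally,
$$h=O\big(\sqrt{n/t}\,\log t\big)=O\!\left(\sqrt n\,\Big(\frac{\log\log n}{\log n}\Big)^{3/2}\right).$$
The ratio is also at most $k/2$, because $\mathrm{OPT}\ge1$. ∎

**Remark.** One can instead enumerate all ternary vectors in Proposition 4. For every $2\le t<n$, this gives the ratio $O(\sqrt{n/t}\,\log t)$ in time $2^{O(t)}n^{O(1)}$.

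## 5. Lower bounds

### 5.1 From a linear system to a graph

We write integer linear equations in the form $\sum_{j=0}^ma_jx_j=0$, where $x_0$ is fixed to be 1. The *weight* of an equation is $\sum_j|a_j|$. The *size* of a system is $m+1$ plus the sum of the squared weights of its equations.

**Lemma 10.** Given a system of size $\sigma$ and an integer $k\ge4$, one can construct in time polynomial in $\sigma k$ an instance $(G,H)$ with $k$ anchors and $n\le2\sigma k^2$, such that:

* if the system has a ternary solution, then $\mathrm{OPT}=1$;
* if $\mathrm{OPT}<k/3$, then the system has an integer solution with $\|x\|_\infty<k/3$.

*Proof.* Take oriented $k$-cycles $C_0=H,C_1,\dots,C_m$ that share only the vertex $0$.

For each equation of weight $w>0$, form the closed walk $v_0,\dots,v_{wk}=v_0$ that starts at $0$ and traverses each $C_j$ exactly $|a_j|$ times, in the direction given by the sign of $a_j$. Fill this walk with a triangulated disc as follows.

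* Put $(i,0)=v_i$, and add new vertices $(i,r)$ for $i\in\mathbb Z_{wk}$ and $1\le r\le wk$.
* Join $(i,r)$ to $(i+1,r)$. For $r<wk$, also join it to $(i,r+1)$ and $(i+1,r+1)$.
* Add an apex adjacent to every vertex $(i,wk)$.

The bound on $n$ is immediate.

Suppose $x$ is a ternary solution. Map the $i$th vertex of $C_j$ to $x_ji\bmod k$. Along the walk of an equation, this map lifts to integers $F(0),\dots,F(wk)$ with $F(0)=0$ and steps in $\{-1,0,1\}$. The equation gives $F(wk)=0$.

Map $(i,r)$ to $F(i)$ truncated to the interval $[-(wk-r),\,wk-r]$ and then reduced modulo $k$. Map the apex to $0$. This agrees with the previous definition at $r=0$, and every edge has stretch at most 1.

Conversely, let $f$ be a retraction of stretch $S<k/3$. For each directed edge $(u,v)$, let $\xi(u,v)$ be the integer in $[-S,S]$ congruent to $f(v)-f(u)$ modulo $k$. The sum of $\xi$ along any closed walk is a multiple of $k$. It is therefore zero on every triangle.

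Summing over the triangles of a disc shows that $\sum_ja_j\xi(C_j)=0$. Hence the integers $x_j=\xi(C_j)/k$ satisfy all the equations. Also $x_0=1$ and $|x_j|\le S$. ∎

Large coefficients can be removed by introducing carries.

**Lemma 11.** Consider an equation with $r$ terms and coefficients of absolute value below $2^\ell$. It can be replaced by a system of size $O(r^2\ell)$ that uses additional variables. The new system implies the equation, and every ternary solution of the equation extends to a ternary solution of the system.

*Proof.* Write $a_j=\sum_{i<\ell}2^ia_{ji}$ with $a_{ji}\in\{-1,0,1\}$, and put $T_i=\sum_ja_{ji}x_j$. Use the equations
$$c_i+T_i=2c_{i+1}\qquad(0\le i<\ell).$$
Here $c_0=c_\ell=0$, and every other $c_i$ stands for a sum of $r$ new variables. Each equation has weight at most $4r$. Multiplying the $i$th equation by $2^i$ and summing recovers the original equation.

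For a ternary solution of the original equation, take
$$c_i=2^{-i}\sum_{u<i}2^uT_u=-2^{-i}\sum_{u\ge i}2^uT_u .$$
The first expression shows that $|c_i|\le r$, and the second shows that $c_i$ is an integer. Thus $c_i$ is a sum of $r$ ternary values. ∎

An *$\ell$-bit register* is an expression $\sum_{i<\ell}2^iu_i$ in new variables $u_i$. With ternary variables, it can represent every integer of absolute value below $2^\ell$. With variables of absolute value below $k/3$, its absolute value is below $2^\ell k/3$.

### 5.2 Proof of Theorem 2

We may assume that $q$ is large. Put $\lambda=\lceil\log q\rceil$ and $k=\lfloor q^{1/4}\rfloor$.

The Siegel–Walfisz theorem implies that the number of primes $p\le x$ with $p\equiv1\pmod r$ is $(1+o(1))\,x/(\varphi(r)\ln x)$, uniformly for $r$ at most any fixed power of $\log x$. Apply it with $r=2N$ and $x=2^{\lambda^{\varepsilon/8}}$. We obtain a set $\mathcal P$ of $2\lambda$ primes, each congruent to 1 modulo $2N$ and each having $O(\lambda^{\varepsilon/8})$ bits. Their product exceeds $q^2$. Exhaustive search finds these primes, and a primitive $2N$th root of unity modulo each, in time $q^{O(1)}$.

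Introduce registers for the coefficients of three unknowns $s,e,w\in R$. We encode the conditions
$$as+e-qw-b\equiv0\pmod p\qquad(p\in\mathcal P).\tag{14}$$
Modulo $p$, the polynomial $X^N+1$ has $N$ distinct roots. Condition (14) says that its left side vanishes at all of them.

The fast Fourier transform evaluates $s,e,w$ at these roots using $O(N\log(2N))$ linear gates modulo $p$. Give each gate an output register. Each gate, and each of the $N$ final vanishing conditions, is then a linear congruence in at most three registers, with coefficients reduced modulo $p$. Turn each congruence into an integer equation by adding $p$ times a new register.

In a YES instance, take $w=(as+e-b)/q$, whose coefficients are bounded by $\lambda^{O(1)}$. Take all gate outputs modulo $p$ to lie in $[0,p)$. Every required register value then fits in $\ell=O(\lambda^{\varepsilon/8})$ bits. With registers of this length, the system has a ternary solution.

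Each equation has $O(\ell)$ terms and coefficients of $O(\ell)$ bits. After applying Lemma 11, the system has size
$$\sigma=O\big(\lambda N\log(2N)\,\ell^3\big)=O(\lambda^{3+\varepsilon}).$$
Apply Lemma 10. A YES instance gives $\mathrm{OPT}=1$.

Suppose that $\mathrm{OPT}<k/3$. Then (14) has a solution in which all coefficients of $s,e,w$ have absolute value at most $2^\ell k\le q^{1/3}$. The coefficients of $as+e-qw-b$ therefore have absolute value at most $(N+3)q^{4/3}<q^2$. They are divisible by every prime in $\mathcal P$, so they are zero. Hence the input is not a NO instance. In other words, NO instances give $\mathrm{OPT}\ge k/3$.

Since $k\le n\le2\sigma k^2$, we have $n=q^{O(1)}$ and $\log n=\Theta(\lambda)$. Thus
$$\frac{\sqrt n}{(\log n)^{3/2+\varepsilon}}=O(k\lambda^{-\varepsilon/2})=o(k).$$
The assumed approximation algorithm therefore distinguishes the two cases.

For gap LWE, compute $as$ modulo each prime directly, using $O(N^2)$ gates. Now $\sigma=O(\lambda N^2\ell^3)=O(\lambda^{5+3\varepsilon/2})$. Hence $\sqrt n/(\log n)^{5/2+\varepsilon}=o(k)$, and the same argument applies. ∎

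### 5.3 Proof of Theorem 3

**Lemma 12.** There is a constant $c_1$ with the following property. Let $B$ be an integer matrix with independent columns, $v$ an integer vector, and $r$ a positive integer, of total bit length $L$. Let $\Delta$ be the $\ell_\infty$ distance from $v$ to the lattice generated by the columns of $B$. For any $k\ge4$, one can construct in time polynomial in $Lk$ an instance with $k$ anchors and $n\le L^{c_1}k^2$ such that
$$\Delta\le r\ \Rightarrow\ \mathrm{OPT}=1,\qquad\qquad \Delta>kr\ \Rightarrow\ \mathrm{OPT}\ge k/3 .$$

*Proof.* Use the equations $Bz-v=e$. Represent each coordinate of $e$ by a register with $\lfloor\log r\rfloor+1$ bits. By Cramer's rule, if $\|Bz-v\|_\infty\le r$, then the coordinates of $z$ have $L^{O(1)}$ bits. Represent them by registers of that length.

Apply Lemmas 11 and 10. If $\Delta\le r$, the system has a ternary solution. If $\mathrm{OPT}<k/3$, it has an integer solution with $\|e\|_\infty<2rk/3$. ∎

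**Proof of (a).** Write $\lambda_1$ for the least $\ell_\infty$ norm of a nonzero lattice vector. Hair and Sahai [5, Theorem 1.1], building on OpenAI's reduction for the closest vector problem, give a deterministic polynomial-time reduction from 3SAT to the problem of distinguishing
$$\lambda_1\le r\qquad\text{from}\qquad\lambda_1>M^{1/9}r$$
in integer lattices of rank $M$. Except on trivial formulas, their $M$ is at least the length of the formula [5, §4.1]. The instance therefore has bit length $M^{O(1)}$. Since $\lambda_1$ is a positive integer, we may take $r$ to be one too.

Following [4], let $B^{(j)}$ be the basis with its $j$th vector $b_j$ doubled. Let $\Delta_j$ be the distance from $b_j$ to the lattice generated by $B^{(j)}$. This is the least norm of a vector of the original lattice whose $j$th coefficient is odd. A shortest nonzero vector has an odd coefficient, so $\lambda_1=\min_j\Delta_j$.

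Apply Lemma 12 to each triple $(B^{(j)},b_j,r)$ with $k=\lfloor M^{1/9}\rfloor$. If the formula is satisfiable, some resulting instance has $\mathrm{OPT}=1$. Otherwise, all of them have $\mathrm{OPT}\ge k/3$. Each instance has $n\le k^{O(1)}$, so $k/3>n^\delta$ for a fixed $\delta>0$ and all sufficiently long formulas.

**Proof of (b).** Apply Lemma 12 with $k=L^C$, where $C=C(\varepsilon)$ is a large integer. Then
$$n^{1/2-\varepsilon}\le L^{c_1/2}k^{1-2\varepsilon}<k/3 .$$
The assumed algorithm thus distinguishes $\Delta\le r$ from $\Delta>L^Cr$ in polynomial time. The case $\Delta=0$ is decided by linear algebra. Otherwise, trying powers of two for $r$ approximates $\Delta$ within a polynomial in the input length.

**Proof of (c).** Peikert [13] proved that, in dimension $m$, the gap version of $\mathrm{CVP}_\infty$ is in coNP for some gap $O(\sqrt{m\log m})$. We reduce to this problem.

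Use the parameters of Section 2 with $t=\lceil\sqrt n/\log n\rceil$, and put $\gamma=6h+1$. Then
$$K=\Theta(n^{1/4}\sqrt{\log n}),\qquad \gamma=O(n^{1/4}\log^{3/2}n).$$
If $s>k/h$, the input cannot be a NO instance. Suppose $s\le k/h$. If (1) fails, or if the system of Proposition 4 has no integer solution, the input cannot be a YES instance. All these conditions can be tested in polynomial time.

In the remaining case, compute an integer solution $y^0$. Choose an integer $Q>1+K\max_i\|A_i\|_1$. Consider the distance from $y^0$ to the full-rank lattice $\{z\in\mathbb Z^m:Az\equiv0\pmod Q\}$, where $m=O(t)$ is the number of variables.

If $\mathrm{OPT}\le s$, this distance is at most 1, by Proposition 4(a). Conversely, suppose the distance is at most $K/2$. Then some integer vector $y$ with $\|y\|_\infty\le K/2$ satisfies $Ay\equiv b\pmod Q$. The choice of $Q$ forces $Ay=b$, so $\mathrm{OPT}\le\gamma s$ by Proposition 4(b).

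Finally, $\sqrt{m\log m}=O(n^{1/4})=o(K)$, so Peikert's theorem applies. ∎
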